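\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,a4wide}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Id}{\operatorname{Id}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{The metric curvature of Wasserstein space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the curvature of the Wasserstein space of a closed Riemannian manifold from its distance function. Lott's formula holds for any two geodesics passing through an arbitrary measure. At a smooth positive measure it extends, as a lower limit, to any two geodesics starting there.
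\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected Riemannian manifold of positive dimension. Optimal transport makes the Borel probability measures on $M$ into a geodesic space $(P_2(M),W_2)$; see \cite{AGS,Villani}. Otto found a formal Riemannian metric behind $W_2$ and computed its curvature over $\R^n$ \cite{Otto}. Lott computed the curvature tensor for general $M$, on the set $P^\infty(M)$ of measures with smooth positive density \cite[Theorem 5.4]{Lott}. For $\mu\in P^\infty(M)$ and $\phi,\psi\in C^\infty(M)$, his result says that the unnormalized sectional curvature is
\begin{equation}\label{lott}
\overline R_\mu(\phi,\psi)=\int_M\langle R(\nabla\phi,\nabla\psi)\nabla\psi,\nabla\phi\rangle\,d\mu+3\,\|T_{\psi\phi}\|^2_{L^2(\mu)},
\end{equation}
where $T_{\psi\phi}$ is the divergence-free part of $\nabla^2\phi(\nabla\psi)$. Gigli extended the tensor to arbitrary measures and Lipschitz vector fields \cite{Gigli}.

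These results concern the curvature of a connection. Curvature can also be read from distances. Let $\alpha,\beta$ be geodesics with $\alpha_0=\beta_0=\mu$ and with speeds $|\alpha|,|\beta|$. Define $\langle\alpha,\beta\rangle$ by $\lim_{t\to0}t^{-2}W_2(\alpha_t,\beta_t)^2=|\alpha|^2+|\beta|^2-2\langle\alpha,\beta\rangle$, and for $s,t>0$ put
\begin{equation}\label{Q}
Q(s,t)=\frac{3}{s^2t^2}\Big(s^2|\alpha|^2+t^2|\beta|^2-2st\langle\alpha,\beta\rangle-W_2(\alpha_s,\beta_t)^2\Big).
\end{equation}
In a finite-dimensional manifold, the analogous quotient tends to the unnormalized sectional curvature. Sturm recently used its limit, with $s/t$ and $t/s$ bounded, to define the sectional curvature of $P_2(M)$ \cite{Sturm}. He confirms the formal calculations under regularity assumptions. At a general measure he splits the curvature into a term like the first one in (\ref{lott}) and a nonnegative remainder, which is defined as a limit whenever that limit exists. A metric computation on the circle appears in \cite{GRS}. To our knowledge, neither the existence of the limit nor its value was known for general measures or for general geodesics. These are the two questions that we address.

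Section \ref{s2} contains background, and Section \ref{s3} reduces the study of $Q$ to a problem about couplings of $\mu$ with itself. In Section \ref{s4} we prove that for \emph{every} $\mu\in P_2(M)$ and \emph{every} two geodesics passing through $\mu$,
\[
\lim_{s,t\to0}Q(s,t)=\overline R_\mu(\phi,\psi),
\]
with no condition on $s/t$ (Theorem \ref{main1}). Here $\phi,\psi$ are potentials for the geodesics. As an application, we find the exact infimum and supremum of the sectional curvature at each measure.

A geodesic that starts at $\mu$ usually cannot be continued backward. Even for $\mu\in P^\infty(M)$, its potential is only semiconvex, so that $\nabla^2\phi(\nabla\psi)$ is the product of a measure and a discontinuous vector field. In Section \ref{s5} we give (\ref{lott}) a value in $(-\infty,\infty]$ by replacing $\nabla\psi$ with the best selection from the subdifferential of $\psi$. In Section \ref{s6} we prove that for \emph{every} two geodesics starting at $\mu\in P^\infty(M)$,
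\[
\liminf_{s,t\to0}Q(s,t)=\lim_{s\to0}\,\limsup_{t\to0}Q(s,t)=\overline R_\mu(\phi,\psi),
\]
and that the full limit exists if one potential is in $W^{2,2}$ (Theorem \ref{main2}).

One might hope that $Q$ converges for all geodesics starting at all measures. In Section \ref{s7} we show that this is false. In the first theorem, neither geodesic can be allowed merely to start at $\mu$. In the second, the full limit can fail to exist when both potentials are in $W^{2,p}$ for all $p<2$.

\section{Geodesics and potentials}\label{s2}

We embed $M$ isometrically in a Euclidean space, so that points, and tangent vectors at different points, can be subtracted. A dot denotes the Euclidean product, and $\xi^\top$ is the orthogonal projection of $\xi$ to $T_yM$. The Riemannian distance $d=d(x,y)$ is comparable to $|x-y|$. We write $R[\xi,\eta]=R(\xi,\eta)\eta\cdot\xi$. From now on $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$, applied to vector fields, refer to $L^2(\mu)$. Constants $C$ may depend on $M$, $\mu$ and the potentials.

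A function $\phi$ on $M$ is \emph{semiconvex} if in local coordinates it is the sum of a convex function and a smooth one. Its subdifferential $\partial\phi(x)\subset T_xM$ is nonempty and convex, has compact graph, and is a single point almost everywhere. There is a constant $C_0$ with
\begin{equation}\label{semi}
\phi(y)-\phi(x)-\xi\cdot(y-x)+C_0\,d(x,y)^2\ge d(x,y)^2\qquad(x,y\in M,\ \xi\in\partial\phi(x)).
\end{equation}
We denote by $\phi_j$ the smooth approximations obtained by mollifying in charts and using a partition of unity. They are uniformly Lipschitz, uniformly semiconvex, and converge uniformly to $\phi$. Hence
\begin{equation}\label{usc}
x_j\to x\quad\Longrightarrow\quad\dist(\nabla\phi_j(x_j),\partial\phi(x))\to0.
\end{equation}
If $\phi\in C^{1,1}$ then the $\phi_j$ are bounded in $C^2$ and converge in $C^1$.

A \emph{geodesic from $\mu$} is a constant-speed minimizing curve $\alpha:[0,a]\to P_2(M)$ with $\alpha_0=\mu$. It is a \emph{geodesic through $\mu$} if, after decreasing $a$, it extends to such a curve on $[-a,a]$. A \emph{potential} for $\alpha$ is a semiconvex function $\phi$, differentiable $\mu$-almost everywhere, with $|\alpha|=\|\nabla\phi\|$ and $\alpha_s=(\exp s\nabla\phi)_*\mu$ for small $s\ge0$. Every smooth function is the potential of a geodesic through $\mu$. The following converse is also known.

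\begin{lemma}\label{pot}
A geodesic through any $\mu\in P_2(M)$ has a potential in $C^{1,1}(M)$. A geodesic from any $\mu\in P^\infty(M)$ has a potential.
\end{lemma}
\begin{proof}
The second statement is McCann's theorem \cite{McCann}. For the first, $\alpha_s$ is the law of $\omega_s$, where $\omega:[-a,a]\to M$ is a random minimizing geodesic whose endpoints are optimally coupled \cite[Corollary 7.22]{Villani}. By duality there are continuous $f,g$ with $g(q)-f(p)\le d(p,q)^2/4a$, and with equality almost surely at $(p,q)=(\omega_{-a},\omega_a)$. Put
\[
\phi^-(x)=\max_q\Big(g(q)-\frac{d(x,q)^2}{2a}\Big),\qquad
\phi^+(x)=\min_p\Big(f(p)+\frac{d(p,x)^2}{2a}\Big).
\]
Then $\phi^-$ is semiconvex, $\phi^+$ is semiconcave and $\phi^-\le\phi^+$. By Ilmanen's lemma \cite{Bernard,FZ}, between two such functions there is a $C^{1,1}$ function $\phi$. Almost surely, $f(\omega_{-a})+d(\omega_{-a},\cdot)^2/2a$ touches $\phi$ from above at $\omega_0$, and it is smooth there with gradient $\dot\omega_0$. Thus $\dot\omega_0=\nabla\phi(\omega_0)$.
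\end{proof}

Given $\mu\in P_2(M)$, let $\Sol_\mu$ be the space of $L^2(\mu)$ vector fields orthogonal to all smooth gradients, and let $P_\mu$ be the orthogonal projection onto it. For smooth $\phi,\psi$, put $T_{\psi\phi}=P_\mu(\nabla^2\phi(\nabla\psi))$. Since $\nabla^2\phi(\nabla\psi)+\nabla^2\psi(\nabla\phi)$ is a gradient,
\begin{equation}\label{skew}
T_{\psi\phi}=-T_{\phi\psi},\qquad \|T_{\psi\phi}\|\le\sup|\nabla^2\phi|\;\|\nabla\psi\|.
\end{equation}
As in \cite{Gigli}, this extends $T$ to $\phi,\psi\in C^{1,1}$, although their Hessians may be undefined on the support of $\mu$. Indeed, (\ref{skew}) shows that the double sequence $T_{\psi_j\phi_i}$ is Cauchy, and we set
\begin{equation}\label{Tdef}
T_{\psi\phi}=\lim_{i,j\to\infty}T_{\psi_j\phi_i}=-\lim_{j\to\infty}P_\mu\big(\nabla^2\psi_j(\nabla\phi)\big).
\end{equation}
So (\ref{lott}) defines $\overline R_\mu(\phi,\psi)$ for all $\mu\in P_2(M)$ and $\phi,\psi\in C^{1,1}(M)$.

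\section{Self-couplings}\label{s3}

In this section we express $Q$ in terms of couplings of $\mu$ with itself. The starting point is an expansion of the distance on $M$, in which the form of the error matters.

\begin{lemma}\label{dist}
Let $\xi\in T_xM$ and $\eta\in T_yM$, with $\epsilon=|\xi|+|\eta|$ small. Uniformly in $x,y\in M$,
\[
d(\exp_x\xi,\exp_y\eta)^2=d^2+2(\xi-\eta)\cdot(x-y)+|\xi-\eta|^2-\tfrac13R[\xi^\top,\eta]+O\big(\epsilon(d^2+|\xi|^2|\eta|^2)\big).
\]
\end{lemma}
\begin{proof}
If $d$ is bounded below then the claim only asks for an error $O(\epsilon)$, which is clear. So let $x=\exp_yz$ with $z$ small, and let $\bar\xi\in T_yM$ be the parallel translate of $\xi$. The function
\[
F(z,\bar\xi,\eta)=d(\exp_x\xi,\exp_y\eta)^2-|z+\bar\xi-\eta|^2
\]
is smooth. It is $O((|z|+\epsilon)^4)$, since in normal coordinates the metric is Euclidean up to quadratic terms. By the first variation formula, $F(0,\cdot,\cdot)$ vanishes to second order along both $\{\bar\xi=0\}$ and $\{\eta=0\}$. Its classical fourth-order expansion therefore takes the form
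\[
F(0,\bar\xi,\eta)=-\tfrac13R[\bar\xi,\eta]+O(\epsilon|\xi|^2|\eta|^2).
\]
The same vanishing, at $y$ and at $x$, shows that $F(z,0,\eta)$ and $F(z,\bar\xi,0)$ are $O(|z|^2)$. Thus $\partial_zF(0,\bar\xi,\eta)$ is zero if $\bar\xi=0$ or $\eta=0$. Being also $O(\epsilon^3)$, it is $O(\epsilon|\xi||\eta|)$. Finally, $F(z,0,0)=0$ gives $\partial_z^2F=O(\epsilon)$. Taylor's formula in $z$ yields
$F=-\frac13R[\bar\xi,\eta]+O(\epsilon(d^2+|\xi|^2|\eta|^2))$.
To conclude, substitute $z=x-y+O(d^2)$, $\bar\xi=\xi+O(|\xi|d)$ and $\bar\xi=\xi^\top+O(|\xi|d^2)$.
\end{proof}

Let $\alpha,\beta$ be geodesics from $\mu$ with potentials $\phi,\psi$. We always write $u=\nabla\phi$, $v=\nabla\psi$ and $\tau=st$. Let $B_\phi(x,y)$ be the left-hand side of (\ref{semi}) with $\xi=u(x)$, and define $B_\psi$ similarly. A \emph{self-coupling} is a measure $\gamma$ on $M\times M$ with both marginals $\mu$. Put
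\begin{gather*}
E(\gamma)=\int d^2\,d\gamma,\qquad B(\gamma)=\int B_\phi(x,y)\,d\gamma,\qquad B'(\gamma)=\int B_\psi(y,x)\,d\gamma,\\
G(\gamma)=\int(u(x)-u(y))\cdot v(y)\,d\gamma,\qquad R_\gamma=\int R[u(x)^\top,v(y)]\,d\gamma .
\end{gather*}
Then $B,B'\ge E$. As the marginals agree,
\begin{equation}\label{Bform}
B=\int u(x)\cdot(x-y)\,d\gamma+C_0E,\qquad B'=\int v(y)\cdot(y-x)\,d\gamma+C_0E.
\end{equation}
Approximating $u$ in $L^2(\mu)$ by Lipschitz fields, we see that as $E(\gamma)\to0$,
\begin{equation}\label{cont}
\int|u(x)-u(y)|^2\,d\gamma\to0,\qquad\text{and hence}\qquad R_\gamma\to R_0:=\int R[u,v]\,d\mu .
\end{equation}

\begin{proposition}\label{red}
We have $\langle\alpha,\beta\rangle=\langle u,v\rangle$. For small $s,t$, every self-coupling satisfies
\begin{equation}\label{low}
Q(s,t)\ge R_\gamma+3\tau^{-2}\big(2\tau G-(1+C(s+t))E-2sB-2tB'\big)-C(s+t).
\end{equation}
There is a self-coupling $\gamma_{s,t}$, with $E\le C(s+t)^2$, for which
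\begin{equation}\label{up}
-C\le Q(s,t)\le R_\gamma+3\tau^{-2}\big(2\tau G-(1-C(s+t))E-2sB\big)+C(s+t).
\end{equation}
\end{proposition}
\begin{proof}
By the gluing lemma, the couplings of $\alpha_s$ and $\beta_t$ are the images of the self-couplings under $(x,y)\mapsto(\exp_xsu(x),\exp_ytv(y))$. Let $c(\gamma)$ be the quadratic cost of the image. Lemma \ref{dist} and (\ref{Bform}) give
\[
\|su-tv\|^2-c(\gamma)=2\tau G-E-2sB-2tB'+\tfrac13\tau^2R_\gamma+O\big((s+t)(E+\tau^2)\big).
\]
Let $\gamma_{s,t}$ minimize $c$. The triangle inequality gives $E(\gamma_{s,t})\le C(s+t)^2$, so $G(\gamma_{s,t})\to0$ by (\ref{cont}). Using also the diagonal coupling, we get
\[
-C\tau^2\le\|su-tv\|^2-W_2(\alpha_s,\beta_t)^2\le o(\tau).
\]
This identifies $\langle\alpha,\beta\rangle$, and the two inequalities follow.
\end{proof}

Let $\tau_k\to0$ be positive numbers and let $\gamma_k$ be self-couplings with $E(\gamma_k)=O(\tau_k^2)$. Let $w_k(y)$ be the conditional expectation of $\tau_k^{-1}(x-y)^\top$ given $y$. If $w_k$ converges weakly in $L^2(\mu)$, we call the limit the \emph{velocity} of the sequence. As $\|w_k\|^2\le\tau_k^{-2}E(\gamma_k)$, some subsequence has a velocity.

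\begin{lemma}\label{vel}
A velocity $w$ lies in $\Sol_\mu$ and satisfies $\|w\|^2\le\liminf\tau_k^{-2}E(\gamma_k)$. For any smooth vector field $a$,
\begin{equation}\label{L}
\lim_{k\to\infty}\tau_k^{-1}\int(u(x)-u(y))\cdot a(y)\,d\gamma_k=-\int u\cdot\nabla_wa\,d\mu=:L(a).
\end{equation}
Conversely, given $\tau_k\to0$, any $w\in\Sol_\mu$ is the velocity of a sequence with $E(\gamma_k)\le\tau_k^2\|w\|^2$.
\end{lemma}
\begin{proof}
For smooth $h$ we have $0=\int(h(x)-h(y))\,d\gamma_k=\tau_k\langle\nabla h,w_k\rangle+O(\tau_k^2)$, so $w\in\Sol_\mu$. The norm bound is weak lower semicontinuity. Since the marginals agree, the integral on the left of (\ref{L}) equals $-\int u(x)\cdot(a(x)-a(y))\,d\gamma_k$. By (\ref{cont}), replacing $u(x)$ with $u(y)$ changes this by $o(\tau_k)$. Expanding $a$ at $y$ gives (\ref{L}).

If $w\in\Sol_\mu$ then the constant curve $\mu$ solves the continuity equation with vector field $w$ in the ambient space. By the superposition principle \cite[Theorem 8.2.1]{AGS}, there is a random absolutely continuous curve $\omega$ with $\dot\omega_r=w(\omega_r)$ such that each $\omega_r$, $r\in[0,1]$, has law $\mu$. It stays in $M$ almost surely. Let $\gamma_k$ be the law of $(\omega_{\tau_k},\omega_0)$. The Cauchy--Schwarz inequality gives $E(\gamma_k)\le\tau_k^2\|w\|^2$, and for smooth $a$,
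\[
\langle a,w_k\rangle=\tau_k^{-1}\int_0^{\tau_k}{\mathbb E}\big[a(\omega_0)\cdot w(\omega_r)\big]\,dr=\langle a,w\rangle+O(\tau_k).\qedhere
\]
\end{proof}

\begin{remark}
The last part of the lemma is a form of the known fact that divergence-free fields do not move $\mu$ to first order; compare \cite[Theorem 3.17]{FGR}. Here the rearrangement takes place at the second-order scale $st$.
\end{remark}

\section{Curvature at an arbitrary measure}\label{s4}

In this section $\mu$ is any element of $P_2(M)$.

\begin{theorem}\label{main1}
Let $\alpha,\beta$ be geodesics through $\mu$, with potentials $\phi,\psi\in C^{1,1}(M)$. Then $Q(s,t)\to\overline R_\mu(\phi,\psi)$ as $(s,t)\to(0,0)$. That is,
\[
W_2(\alpha_s,\beta_t)^2=\|s\nabla\phi-t\nabla\psi\|^2-s^2t^2\Big(\frac13\int_MR[\nabla\phi,\nabla\psi]\,d\mu+\|T_{\psi\phi}\|^2\Big)+o(s^2t^2).
\]
\end{theorem}
\begin{proof}
Write $T=T_{\psi\phi}$. Suppose that $\gamma_k$ has velocity $w$. Since $u$ is Lipschitz, replacing $v$ by $\nabla\psi_j$ changes $G(\gamma_k)$ by at most $C\|v-\nabla\psi_j\|E(\gamma_k)^{1/2}$. Hence (\ref{L}), with $a=\nabla\psi_j$, and (\ref{Tdef}) give
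\begin{equation}\label{Glim}
\tau_k^{-1}G(\gamma_k)\to\langle T,w\rangle.
\end{equation}

Let $(s_k,t_k)\to(0,0)$ and $\tau_k=s_kt_k$. Apply (\ref{low}) to the sequence with velocity $T$ supplied by Lemma \ref{vel}. As the potentials are $C^{1,1}$, we have $B,B'\le CE$. Thus $\liminf Q(s_k,t_k)\ge R_0+3\|T\|^2$.

For the other inequality take $\gamma_k=\gamma_{s_k,t_k}$. Since $|G|\le CE^{1/2}$, (\ref{up}) forces $E(\gamma_k)=O(\tau_k^2)$. Any subsequence has a further subsequence with a velocity $w$, and along it
\[
\limsup Q(s_k,t_k)\le R_0+3\big(2\langle T,w\rangle-\|w\|^2\big)\le R_0+3\|T\|^2.\qedhere
\]
\end{proof}

\begin{corollary}
At every $\mu\in P_2(M)$, Lott's tensor
\[
\int_MR(\nabla\phi_1,\nabla\phi_2)\nabla\phi_3\cdot\nabla\phi_4\,d\mu-2\langle T_{\phi_1\phi_2},T_{\phi_3\phi_4}\rangle+\langle T_{\phi_2\phi_3},T_{\phi_1\phi_4}\rangle-\langle T_{\phi_1\phi_3},T_{\phi_2\phi_4}\rangle,
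\]
evaluated on four smooth functions, is obtained from $\lim Q$ by polarization.
\end{corollary}
\begin{proof}
Since $T$ is bilinear and skew, this expression has the symmetries of a curvature tensor. Its biquadratic form is $\overline R_\mu$.
\end{proof}

If $\phi,\psi\in C^{1,1}$ have gradients $u,v$ that are independent in $L^2(\mu)$, the sectional curvature of their span is $\overline K_\mu=\overline R_\mu(\phi,\psi)/(\|u\|^2\|v\|^2-\langle u,v\rangle^2)$. At a Dirac mass this is the sectional curvature of $M$. To describe the other cases, let $k_\pm(x)$ be the least nonnegative numbers such that all sectional curvatures of $M$ at $x$ lie in $[-k_-(x),k_+(x)]$. Put
\[
\Lambda_\pm=\sup_{x\in\supp\mu}\frac{k_\pm(x)}{\mu(\{x\})},\qquad\text{where }0/0=0\text{ and }c/0=\infty\text{ for }c>0.
\]

\begin{proposition}\label{range}
If $\mu$ is not a Dirac mass then $\inf\overline K_\mu=-\Lambda_-$. Also $\sup\overline K_\mu=\Lambda_+$ if $\Sol_\mu=0$, and $\sup\overline K_\mu=\infty$ otherwise. The same holds if only smooth potentials are used.
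\end{proposition}
\begin{proof}
By Lagrange's identity,
\begin{align*}
\|u\|^2\|v\|^2-\langle u,v\rangle^2&=\tfrac12\iint|u(x)\otimes v(y)-v(x)\otimes u(y)|^2\,d\mu\,d\mu\\
&\ge\int\mu(\{x\})\,|u\wedge v|^2(x)\,d\mu(x).
\end{align*}
Hence $\overline K_\mu\ge-\Lambda_-$, and $\overline K_\mu\le\Lambda_+$ if $\Sol_\mu=0$. Potentials with disjoint supports give the value $0$. In the constructions below, independence of $u,v$ follows from $\overline R_\mu\ne0$, by (\ref{skew}).

Take $x\in\supp\mu$ and a plane in $T_xM$ with curvature $\kappa\ne0$. Choose normal coordinates $z$ in which the plane is spanned by $\partial_1,\partial_2$, and a cutoff $\chi$ equal to $1$ near $0$. For $r'\ll r$ put
\[
\phi=\chi(z/r)\,z_1,\qquad\psi=N^{-1}\chi(z/r')\sin(Nz_2+\vartheta).
\]
As $N\to\infty$, we can choose $\vartheta\in\{0,\pi/2\}$ so that $\|v\|$ stays bounded below, while $v$ is a multiple of $\nabla z_2$ up to $O(1/N)$. On the support of $\psi$ we have $u=\nabla z_1$ and $|\nabla^2\phi|\le Cr'$. So $\overline R_\mu=(\kappa+O(r')+o(1))\|v\|^2$. Given $\epsilon>0$, we thus get a plane for which $\overline K_\mu$ has the sign of $\kappa$ and $|\overline K_\mu|\ge(|\kappa|-\epsilon)/\|u\|^2$. Finally $\|u\|^2\to\mu(\{x\})$ as $r\to0$. This shows that $\inf\overline K_\mu\le-\Lambda_-$ and $\sup\overline K_\mu\ge\Lambda_+$.

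Suppose now that $0\ne w\in\Sol_\mu$. Choose a smooth $f$ with $\nabla f\cdot w\not\equiv0$. Since squares span $C^\infty(M)$, there is a smooth $\chi$ with $c=\int\chi^2|\nabla f|^2\,\nabla f\cdot w\,d\mu\ne0$. For $\phi=N^{-1}\chi\cos Nf$ and $\psi=N^{-1}\chi\sin Nf$, the gradients are bounded, while
\[
2\langle T_{\phi\psi},w\rangle=\int(u\cdot\nabla_wv-v\cdot\nabla_wu)\,d\mu=cN+O(1).
\]
So $\overline K_\mu\to\infty$.
\end{proof}

\begin{remark}
Lott noted that a nonzero lower curvature bound on $M$ need not pass to $P^\infty(M)$ \cite[Remark 5.16]{Lott}. Proposition \ref{range} shows that one negatively curved plane in $M$ makes $\overline K_\mu$ unbounded below at each single $\mu\in P^\infty(M)$. Unboundedness above on the circle is in \cite{GRS}.
\end{remark}

\begin{remark}
Dello Schiavo and Pinamonti study a connection on a larger bundle, whose curvature has no $T$-terms \cite{DP}. By Theorem \ref{main1}, the curvature seen by $W_2$ includes these terms, at every measure.
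\end{remark}

\section{Semiconvex potentials}\label{s5}

In this section and the next, $\mu\in P^\infty(M)$ and $\phi,\psi$ are arbitrary semiconvex functions. We define $\overline R_\mu(\phi,\psi)$ and prove a substitute for (\ref{Glim}).

The measures $(\nabla^2\phi_j)\,\mu$ converge weakly to a measure $H$ with values in symmetric $2$-tensors. Put $m=|H|+\mu$. By the construction of $\phi_j$, any weak limit point of $|\nabla^2\phi_j|\,\mu$ is at most $Cm$. Semiconvexity gives $m\le C(\operatorname{tr}H+C\mu)$. Since $u$ is bounded, integration by parts then shows that for smooth vector fields $a$,
\begin{equation}\label{trace}
\int|a|\,dm\le C\|a\|_{W^{1,1}}.
\end{equation}

Let $\mathcal S$ be the set of Borel vector fields $b$ with $b(x)\in\partial\psi(x)$ for all $x$. It defines a nonempty, bounded, closed and convex subset of $L^2(m)$. For $b\in\mathcal S$ put
\[
J(b)=\sup\Big\{2\int H(b,w)-\|w\|^2\ :\ w\in\Sol_\mu\text{ smooth}\Big\}.
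\]
Smooth fields are dense in $\Sol_\mu$, by the Hodge decomposition. So $J(b)$ is finite exactly when there is a $T_b\in\Sol_\mu$ with $\int H(b,w)=\langle T_b,w\rangle$ for all smooth $w\in\Sol_\mu$, and then $J(b)=\|T_b\|^2$. In other words, $T_b$ is the divergence-free part of $\nabla^2\phi(b)$. We define
\begin{equation}\label{Rgen}
\overline R_\mu(\phi,\psi)=\int_MR[\nabla\phi,\nabla\psi]\,d\mu+3\min_{b\in\mathcal S}J(b)\ \in(-\infty,\infty].
\end{equation}
The minimum exists by weak compactness and lower semicontinuity. If $\phi\in W^{2,2}$ then $T_b=P_\mu(\nabla^2\phi(\nabla\psi))$ for all $b$, and we recover (\ref{lott}).

The first lemma allows $v$ to be replaced by any smooth field that is close to $\mathcal S$. It adapts the fact that the Yosida approximation of a monotone operator is bounded by its minimal section.

\begin{lemma}\label{yos}
Let $a$ be a smooth vector field and put $\delta(x)=\dist(a(x),\partial\psi(x))$. There is an $r_0>0$ such that for $0<r\le r_0$ and all self-couplings $\gamma$,
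\[
\int(u(x)-u(y))\cdot(v(y)-a(y))\,d\gamma\le\frac Cr\,B(\gamma)+Cr\int\delta^2\,dm .
\]
The constant $C$ does not depend on $a$ or $\psi$.
\end{lemma}
\begin{proof}
We write $C'$ for constants that may depend on $a$ and $\psi$. The set $Z=\{(y,\eta):\eta\in\partial\psi(y)-a(y)\}$ is compact. By (\ref{semi}), any two of its points satisfy
\begin{equation}\label{mono}
(\eta'-\eta)\cdot(y'-y)\ge-C'|y'-y|^2.
\end{equation}
Hence $|y'-y+r(\eta'-\eta)|^2\ge(1-C'r)|y'-y|^2+r^2|\eta'-\eta|^2$. The map $(y,\xi)\mapsto\exp_y\xi-y-\xi$ has Lipschitz constant $O(r)$ on $\{|\xi|\le C'r\}$. So for small $r$,
\[
|\exp_{y'}r\eta'-\exp_yr\eta|\ge\tfrac12|y'-y|.
\]
Put $\eta(y)=v(y)-a(y)$ and $F_r(y)=\exp_yr\eta(y)$. Since $F_r$ has a $2$-Lipschitz inverse, $(F_r)_*\mu\le C\mu$.

Next, given $(y,\eta)\in Z$, apply (\ref{mono}) with $y'=\exp_yr\eta$ and $|\eta'|=\delta(y')$. This gives $r|\eta|\,\delta(y')\ge(1-C'r)\,r|\eta|^2$. Therefore, for small $r$, the function
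\[
h_r(z)=\max\big(\{0\}\cup\{|\eta|:(y,\eta)\in Z,\ \exp_yr\eta=z\}\big)
\]
is at most $2\delta(z)$. It is upper semicontinuous because $Z$ is compact. Thus
\[
\limsup_{j\to\infty}\int|\nabla^2\phi_j|(F_r(y))\,|\eta(y)|^2\,d\mu\le C\limsup_{j\to\infty}\int h_r^2\,|\nabla^2\phi_j|\,d\mu\le C\int\delta^2\,dm,
\]
and the integrals on the left are bounded uniformly in $j$ and $r$. Apply Taylor's formula to $\phi_j$ along the geodesics $r\mapsto F_r(y)$, and let $j\to\infty$ using Fatou's lemma. We obtain
\begin{equation}\label{tay}
\int\big(\phi(F_r(y))-\phi(y)-r\,u(y)\cdot\eta(y)\big)\,d\mu\le Cr^2\int\delta^2\,dm.
\end{equation}

Finally, (\ref{semi}) for the points $x$ and $F_r(y)=y+r\eta(y)+O(r^2|\eta(y)|^2)$ gives
\[
r\,u(x)\cdot\eta(y)\le\phi(F_r(y))-\phi(y)+CB_\phi(x,y)+Cr^2|\eta(y)|^2.
\]
Subtract $r\,u(y)\cdot\eta(y)$, integrate against $\gamma$, and use (\ref{tay}) together with $|\eta|=\delta$ $\mu$-almost everywhere.
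\end{proof}

For the rest of the section, $\gamma_k$ is a sequence with velocity $w$ and with
\begin{equation}\label{Bbd}
B(\gamma_k)=O(\tau_k^2).
\end{equation}
We need to know that $w$ annihilates certain gradients that are only measures, although $w$ is only in $L^2$. This will come from a chain rule.

Near any point there are coordinates in which $\mu=dx$: replace the first coordinate by the integral of the density in that variable. Let $U$ be a ball with closure in such a chart. Choose $c$ so that $\Phi=\phi+c|x|^2$ has distributional Hessian $A\ge\Id\,dx$ on $U$, and put $p=D\Phi$. In the next lemma, products and norms are those of the chart.

\begin{lemma}\label{chain}
Let $g\in L^2(U)$ satisfy $Dg=A\xi+\theta\,dx$, where $\xi,\theta$ are Borel, $\xi$ is bounded and $\theta\in L^2(U)$. Then $\Div(gw)$ and $\Div(p_iw)$ are Radon measures on $U$, and
\[
\Div(gw)=\sum_i\xi_i\Div(p_iw)+\theta\cdot w\,dx .
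\]
\end{lemma}
\begin{proof}
After passing to a subsequence, the first marginals of $\tau_k^{-2}B_\phi\,\gamma_k$ converge weakly to a finite measure $e$. Let $I$ be the measure $A(\xi,\xi)+|\theta|^2dx$. We claim that for every open ball $\Omega\Subset U$ and every $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$,
\begin{equation}\label{claim}
\Big|\int g\,w\cdot D\chi\,dx\Big|\le C\,I(\overline\Omega)^{1/2}e(\overline\Omega)^{1/2},
\end{equation}
where $C$ does not depend on $g$, $\Omega$ or $\chi$.

Let $\chi_k'\,dx$ and $\chi_k''\,dy$ be the marginals of $\chi(x)1_\Omega(y)\gamma_k$. Adding the measure on the diagonal of $\Omega$ with density $1-\chi_k'$, we get a coupling of the densities $\rho_0=1$ and $\rho_1=1-\chi_k'+\chi_k''\le2$ on $\Omega$. We have $\chi(x)1_\Omega(y)=\chi(x)+O(d^2)$. Expanding $\chi(x)$ at $y$, we find that $\rho_1-1$ equals $\tau_k\,w_k\cdot D\chi$, up to an error that is $O(\tau_k^2)$ in $L^1$ and $O(\tau_k)$ in $L^2$. So
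\begin{equation}\label{rho1}
\tau_k^{-1}(\rho_1-1)\rightharpoonup w\cdot D\chi\quad\text{in }L^2(\Omega).
\end{equation}

The cost $B_\Phi(x,y)=\Phi(y)-\Phi(x)-p(x)\cdot(y-x)$ differs from $B_\phi$ by $O(d^2)$, so $\frac12|x-y|^2\le B_\Phi\le CB_\phi$. The measure $\sigma=p_*(1_\Omega dx)$ has bounded density, since $p$ does not decrease distances. Let $S_0,S_1$ be the Brenier maps from $\sigma$ to $\rho_0\,dx$ and $\rho_1\,dx$, and put $\pi_k=(S_0,S_1)_*\sigma$. Then $S_0\circ p=\Id$ almost everywhere. Among couplings of $\rho_0$ and $\rho_1$, the measure $\pi_k$ maximizes the integral of $p(x)\cdot y$, and so minimizes that of $B_\Phi$. Comparison with the coupling above gives
\begin{equation}\label{cost}
\limsup_{k\to\infty}\tau_k^{-2}\int B_\Phi\,d\pi_k\le C\,e(\overline\Omega).
\end{equation}

Put $x_r=(1-r)x+ry$. The images of $\pi_k$ under $x_r$ form the generalized geodesic with base $\sigma$. By \cite[Proposition 9.3.9]{AGS}, they have densities $\rho_r$ with $\int\rho_r^q\le(1-r)\int\rho_0^q+r\int\rho_1^q$ for all $q>1$. They are carried by the convex set $\Omega$. Taking $q\to\infty$ and $q=2$, we get
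\[
\rho_r\le2,\qquad\int_\Omega(\rho_r-1)^2\le\int_\Omega(\rho_1-1)^2=O(\tau_k^2).
\]
For smooth $h$, Taylor's formula and (\ref{cost}) give $\int h\,(\rho_0-2\rho_{1/2}+\rho_1)=O(\tau_k^2)$. With (\ref{rho1}) and the $L^2$ bound, this shows that
\begin{equation}\label{half}
\tau_k^{-1}(\rho_{1/2}-1)\rightharpoonup\tfrac12\,w\cdot D\chi\quad\text{in }L^2(\Omega).
\end{equation}

Let a subscript $\epsilon$ denote mollification. By the Cauchy--Schwarz inequality, $|Dg_\epsilon\cdot z|^2\le2I_\epsilon\,A_\epsilon(z,z)$ for every vector $z$. Also
\[
B_{\Phi_\epsilon}(x,y)=\int_0^1(1-r)\,A_\epsilon(x_r)(y-x,y-x)\,dr.
\]
The weight $1-r$ degenerates at $r=1$, which is why we stop at $r=\frac12$. Integrating $Dg_\epsilon$ along the first half of each segment, and using $\rho_r\le2$, we obtain
\[
\Big|\int_\Omega g_\epsilon\,(\rho_{1/2}-1)\,dx\Big|\le2\Big(\int_\Omega I_\epsilon\,dx\Big)^{1/2}\Big(\int B_{\Phi_\epsilon}\,d\pi_k\Big)^{1/2}.
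\]
As $\epsilon\to0$, $B_{\Phi_\epsilon}\to B_\Phi$ boundedly $\pi_k$-almost everywhere, and $\limsup\int_\Omega I_\epsilon\le I(\overline\Omega)$. Now divide by $\tau_k$ and use (\ref{cost}) and (\ref{half}). This proves (\ref{claim}).

It follows that $\Div(gw)$ is a measure, with $|\Div(gw)|(\Omega)\le C\,I(\overline\Omega)^{1/2}e(\overline\Omega)^{1/2}$. This applies to $p_i$, and also to $g-\xi^0\cdot p-\theta^0\cdot x$ for constant vectors $\xi^0,\theta^0$. Let $\lambda$ be the sum of $|A|$, $e$, $dx$, $|\Div(gw)|$ and the $|\Div(p_iw)|$. Since $\Div w=0$, the Besicovitch differentiation theorem gives
\[
\Big|\frac{d}{d\lambda}\Big(\Div(gw)-\sum_i\xi_i^0\Div(p_iw)-\theta^0\cdot w\,dx\Big)\Big|\le C\big(|\xi-\xi^0|+|\theta-\theta^0|\big)
\]
at $\lambda$-almost every $x$, simultaneously for all rational $\xi^0,\theta^0$. Let $(\xi^0,\theta^0)$ tend to $(\xi(x),\theta(x))$.
\end{proof}

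\begin{proposition}\label{key}
If $\gamma_k$ has velocity $w$ and satisfies (\ref{Bbd}), then for every $b\in\mathcal S$ with $J(b)<\infty$,
\[
\limsup_{k\to\infty}\tau_k^{-1}G(\gamma_k)\le\langle T_b,w\rangle .
\]
\end{proposition}
\begin{proof}
Apply Lemma \ref{yos} with $r$ a constant multiple of $\tau_k$, let $k\to\infty$, and optimize the constant. By (\ref{L}), for all smooth $a$,
\[
\limsup_{k\to\infty}\tau_k^{-1}G(\gamma_k)\le L(a)+C\|a-b\|_{L^2(m)},
\]
where $C$ now depends also on the bound in (\ref{Bbd}). The same inequality with $\psi=0$, applied to $\pm a$, gives $|L(a)|\le C\|a\|_{L^2(m)}$. Thus $L(a)=\int a\cdot\zeta\,dm$ for some $\zeta\in L^2(m)$. Letting $a\to b$ in $L^2(m)$, we are reduced to showing that
\begin{equation}\label{goal}
\int b\cdot\zeta\,dm=\langle T_b,w\rangle.
\end{equation}

The measure-valued $1$-form $H(b,\cdot)-T_b^\flat\mu$ annihilates the smooth elements of $\Sol_\mu$. By the Hodge decomposition it equals $(df)\mu$ for a distribution $f$. By (\ref{trace}), $df\in W^{-1,2}$, and so $f\in L^2$.

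In a chart $U$ as above, $H=A+\Sigma\,dx$, where $\Sigma_{ij}=-2c\,\delta_{ij}-\Gamma_{ij}^l\partial_l\phi$ is bounded and symmetric. Hence $Df=Ab+(\Sigma b-T_b^\flat)\,dx$. For $a$ supported in $U$, the definition (\ref{L}) reads
\[
L(a)=\sum_i\int a^i\Div(p_iw)+\int\Sigma(a,w)\,dx.
\]
Lemma \ref{chain} therefore gives $\Div(fw\,\mu)=(b\cdot\zeta)\,m-(T_b\cdot w)\,\mu$ on $U$, and hence on all of $M$. Testing against the function $1$ proves (\ref{goal}).
\end{proof}

\begin{remark}
Bounding a negative Sobolev norm by a transport cost, along an interpolation with bounded density, is an idea that appears in Loeper's work \cite{Loeper}. The estimate (\ref{claim}) is an infinitesimal version of it, for the measure-valued weight $A$ and the nonsymmetric cost $B_\Phi$.
\end{remark}

\section{Curvature in arbitrary directions}\label{s6}

We can now treat all geodesics from a smooth positive measure.

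\begin{theorem}\label{main2}
Let $\alpha,\beta$ be any geodesics from $\mu\in P^\infty(M)$, with potentials $\phi,\psi$. With $\overline R_\mu$ as in (\ref{Rgen}),
\[
\liminf_{(s,t)\to(0,0)}Q(s,t)=\lim_{s\to0}\,\liminf_{t\to0}Q(s,t)=\lim_{s\to0}\,\limsup_{t\to0}Q(s,t)=\overline R_\mu(\phi,\psi).
\]
If $\phi$ or $\psi$ is in $W^{2,2}(M)$ then this value is finite and is the limit of $Q(s,t)$ as $(s,t)\to(0,0)$.
\end{theorem}
\begin{proof}
We begin with the lower bound. Let $w\in\Sol_\mu$ be smooth. Its flow $X_r$ preserves $\mu$, so $\gamma=(X_\tau,\Id)_*\mu$ is a self-coupling, with $E\le\tau^2\|w\|^2$. As $\langle u,w\rangle=\langle v,w\rangle=0$, (\ref{Bform}) gives $B,B'=O(\tau^2)$. Choose $j=j(\tau)\to\infty$ with $\|\nabla\psi_j-v\|\le\tau^2$, and put
\[
v_\tau(y)=\tau^{-1}\int_0^\tau\big(\nabla\psi_j(X_{-r}y)\big)^\top dr.
\]
Differentiating along the flow,
\[
\int\big(\nabla\phi_i(X_\tau y)-\nabla\phi_i(y)\big)\cdot\nabla\psi_j(y)\,d\mu=\tau\int\nabla^2\phi_i(v_\tau,w)\,d\mu+O(\tau^2).
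\]
The error comes from the second fundamental form and is uniform in $i$ and $j$. Letting $i\to\infty$, we get $G=\tau\int H(v_\tau,w)+O(\tau^2)$. By (\ref{usc}) and convexity, $\dist(v_\tau(y),\partial\psi(y))\to0$ for every $y$ as $\tau\to0$. So the distance in $L^2(m)$ from $v_\tau$ to $\mathcal S$ tends to zero. Now (\ref{low}) gives
\[
\liminf_{(s,t)\to(0,0)}Q\ge R_0+3\min_{b\in\mathcal S}\Big(2\int H(b,w)-\|w\|^2\Big).
\]
The expression in parentheses is concave in $w$, and is affine and weakly continuous in $b$ on the weakly compact convex set $\mathcal S$. By the minimax theorem \cite{Fan}, the supremum over $w$ commutes with the minimum. Hence $\liminf Q\ge\overline R_\mu(\phi,\psi)$.

For the upper bound we may assume that the minimizer $b$ in (\ref{Rgen}) has $J(b)<\infty$. Fix a small $s$. Let $t_k\to0$ realize $\limsup_{t\to0}Q(s,t)$, and put $\gamma_k=\gamma_{s,t_k}$ and $\tau_k=st_k$. Lemma \ref{yos}, with $a=0$ and $r$ a large multiple of $t_k$, gives $2\tau_kG\le sB+Cst_k^2$. On the other hand, (\ref{up}) gives $2sB\le2\tau_kG+C\tau_k^2$. Thus $E\le B\le Ct_k^2$. As $s$ is fixed, (\ref{Bbd}) holds, and we may assume that $\gamma_k$ has a velocity $w$. By (\ref{up}) and Proposition \ref{key},
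\[
\limsup_{t\to0}Q(s,t)\le R_0+3\big(2\langle T_b,w\rangle-(1-Cs)\|w\|^2\big)+Cs\le R_0+\frac{3\|T_b\|^2}{1-Cs}+Cs,
\]
with $C$ independent of $s$. Letting $s\to0$ proves the first statement.

In particular $\overline R_\mu$ is symmetric, so for the last statement we may assume that $u\in W^{1,2}$. Any $h\in W^{1,2}(M)$ satisfies $|h(x)-h(y)|\le d(x,y)(g(x)+g(y))$ for $x,y$ outside a null set, where $\|g\|\le C\|h\|_{W^{1,2}}$ \cite{Hajlasz}. So every self-coupling satisfies
\[
\int|h(x)-h(y)|\,d\gamma\le C\|h\|_{W^{1,2}}E(\gamma)^{1/2}.
\]
This gives $|G|\le CE^{1/2}$. On approximating $u$ in $W^{1,2}$ by smooth fields, it also gives (\ref{Glim}) with $T=P_\mu(\nabla^2\phi(v))$. The last paragraph of the proof of Theorem \ref{main1} now applies unchanged.
\end{proof}

\begin{remark}
The value $\infty$ occurs. On a flat $2$-torus with the uniform measure, let $\phi=|x_1|$ and $\psi=|x_1+x_2|$ near the origin. There $H(b,\cdot)=2\operatorname{sgn}(x_2)\,\delta_0(x_1)\,dx_1$ for all $b\in\mathcal S$. Its exterior derivative is a nonzero point mass, which is not in $W^{-1,2}$. Hence $J\equiv\infty$ and $Q\to\infty$.
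\end{remark}

\section{Examples}\label{s7}

In this section we show that Theorems \ref{main1} and \ref{main2} cannot be merged into a single convergence statement. Both examples are on $M=\R^2/\Z^2$.

\begin{proposition}
There are a measure $\mu$, a geodesic $\alpha$ through $\mu$ with smooth potential, and a geodesic $\beta$ from $\mu$, such that $Q(s,t)$ depends only on $st$ and has lower limit $0$ and upper limit $3$ as $st\to0$.
\end{proposition}
\begin{proof}
Put $\ell_k=10^{-k^2}$ and $Y=\sum_{k\ge1}j_k\ell_k$, where the $j_k$ are independent and uniform on $\{0,\dots,k\}$. Let $\varepsilon=\pm1$ be an independent fair sign. Let $\mu$, $\alpha_s$ and $\beta_t$ be the laws of $(Y,0)$, $(Y,sY)$ and $(Y,\varepsilon t)$. For small $s,t$ all distances involved are Euclidean. The curve $\alpha$ has potential $x_1x_2$ near $\supp\mu$, and $\beta$ is a unit-speed geodesic.

If $X$ has the law of $Y$ and is coupled to $(Y,\varepsilon)$ in any way, then
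\[
{\mathbb E}\big|(X,sX)-(Y,\varepsilon t)\big|^2=s^2\,{\mathbb E}Y^2+t^2-\tau^2+{\mathbb E}(X-Y-\varepsilon\tau)^2.
\]
Let $W(\tau)\le\tau$ be the Wasserstein distance between the laws of $Y$ and $Y+\varepsilon\tau$. It follows that $\langle\alpha,\beta\rangle=0$ and $Q=3-3W(\tau)^2/\tau^2$.

The variable $Y$ lies within $o(\ell_k)$ of $\ell_k\Z$. So for $\tau=\ell_k/2$ we have $W(\tau)/\tau\to1$. For $\tau=\ell_k$, put $X=Y+\varepsilon\tau$ if $0\le j_k+\varepsilon\le k$, and $X=Y$ otherwise. Then $X$ has the law of $Y$, so $W(\tau)^2\le\tau^2/(k+1)$.
\end{proof}

\begin{proposition}
Let $\mu$ be the uniform measure. There are geodesics from $\mu$ whose potentials are smooth away from one point and lie in $W^{2,p}$ for all $p<2$, but for which
\[
\liminf_{t\to0}Q(t,t)>\overline R_\mu(\phi,\psi)=\liminf_{(s,t)\to(0,0)}Q(s,t).
\]
\end{proposition}
\begin{proof}
Let $h$ be the average of $\max(0,x_1+2|x_2|)$ over small rotations, with a smooth even weight, and put $\tilde h(x_1,x_2)=h(-x_1,x_2)$. Both functions are convex, homogeneous of degree one, even in $x_2$, and smooth away from $0$. There are a disk $U$ about $(3,1)$ and a number $\kappa>0$ such that $(\nabla h,\nabla\tilde h)=(\kappa(1,2),0)$ on $U$, while $(\nabla h,\nabla\tilde h)=(0,\kappa(-1,2))$ on its mirror image in the $x_2$-axis.

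Let $\chi_0$ be smooth, zero on $(-\infty,1]$ and one on $[2,\infty)$. For large $N$ put $\chi(x)=\chi_0(N^{-1}\log(1/|x|))$, $\phi=\chi h$ and $\psi=\chi\tilde h$. These functions on the torus have the stated regularity. They are potentials of geodesics, since the lifts $\frac12|x|^2+s\phi$ and $\frac12|x|^2+s\psi$ are convex on $\R^2$ for small $s$.

The $1$-form $\sum_i\partial_i\tilde h\,d(\partial_ih)$ is pulled back from the unit circle and is invariant under the reflection $x_2\mapsto-x_2$. So its period vanishes, and it equals $dF$ with $F$ homogeneous of degree zero. The function $\chi^2F$ is in $W^{1,1}$. The field $\nabla^2\phi(\nabla\psi)-\nabla(\chi^2F)$ is supported in $\{e^{-2N}\le|x|\le e^{-N}\}$, where it is $O(1/(N|x|))$. Hence $\overline R_\mu(\phi,\psi)=O(1/N)$.

The diagonal self-coupling gives a coupling of $\alpha_t$ and $\beta_t$ with cost $t^2\|u-v\|^2$. Modify it by exchanging each $x\in\epsilon tU$ with its mirror image $y$. For small $t$ these points lie where $\chi=1$, and $(u(x)-u(y))\cdot(v(x)-v(y))=-3\kappa^2$. Each exchanged pair lowers the cost by
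\[
-2\big(x-y+t(u(x)-u(y))\big)\cdot\big(x-y+t(v(x)-v(y))\big)=t^2\big(6\kappa^2+O(\epsilon)\big).
\]
The set $\epsilon tU$ has area $\epsilon^2t^2|U|$. Fixing a small $\epsilon$, we get $\liminf_{t\to0}Q(t,t)\ge c$, with $c>0$ independent of $N$. It remains to take $N$ large.
\end{proof}

\begin{remark}
In the second example, the limit with bounded $s/t$ and $t/s$ used in \cite{Sturm} is not given by Lott's formula, although the measure is uniform and the formula is finite. By Theorem \ref{main2}, the excess disappears when $t$ is sent to zero before $s$.
\end{remark}

\end{document}
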